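# A short proof of Vidotto's second order Poincaré inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Vidotto's second order Poincaré inequality for functionals of Gaussian fields, under the original hypotheses and with smaller constants in all three metrics. The proof uses no chaos expansion, divergence operator or inverse Ornstein–Uhlenbeck generator, and it constructs no Stein kernel. It rests on the observation that Vidotto's functional bounds the Hessian at one Gaussian point applied to the gradient at another, however the two points are coupled. Apart from elementary probability, the only tool is the formula $E[Ng(N)]=E[g'(N)]$ for a standard normal $N$.

## 1. The theorem and earlier work

### Setting

Let $G$ be an isonormal Gaussian process over a separable space $H=L^2(A,\mu)$, where $\mu$ is $\sigma$-finite. A *smooth functional* is a random variable
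$$F=f(X),\qquad X=(G(e_1),\dots,G(e_n)),$$
where $f\in C^\infty(\mathbb R^n)$ and all its derivatives grow at most polynomially. By Gram–Schmidt we may take $e_1,\dots,e_n\in H$ orthonormal, so that $X$ is a standard Gaussian vector. The Malliavin derivatives of $F$ are
$$DF=\sum_i\partial_if(X)\,e_i,\qquad D^2F=\sum_{i,j}\partial_{ij}f(X)\,e_i\otimes e_j .$$
The space $\mathbb D^{2,4}$ is the closure of the smooth functionals in the norm $(EF^4+E\|DF\|^4+E\|D^2F\|^4)^{1/4}$. Here $\|\cdot\|$ is the norm of $L^2(A)$ or $L^2(A^2)$.

Write $\|\cdot\|_2$ for the $L^2(\Omega)$ norm of a random variable or vector, and $\operatorname{sd}$ for the standard deviation. For $K,K'\in L^2(A^2)$ put $(K\otimes_1K')(x,y)=\int K(z,x)K'(z,y)\,\mu(dz)$. Vidotto's functional $V(F)\ge0$ is given by
$$V(F)^2=\iint\big\|(D^2F\otimes_1D^2F)(x,y)\big\|_2\;\big\|DF(x)DF(y)\big\|_2\;\mu(dx)\mu(dy).$$
The distances $d_{Kol}$, $d_{TV}$ and $d_W$ are defined by testing against indicators of half-lines, indicators of Borel sets and 1-Lipschitz functions, respectively.

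**Theorem.** *Let $F\in\mathbb D^{2,4}$. For every $\varphi\in C^1(\mathbb R)$ with bounded derivative,*
$$\big|\operatorname{Cov}(\varphi(F),F)-\operatorname{Var}(F)\,E\varphi'(F)\big|\le\tfrac32\,V(F)\,\operatorname{sd}(\varphi'(F)).\tag{1}$$
*If $EF=0$, $EF^2=\sigma^2>0$ and $N$ is standard normal, then*
$$d_{Kol}(F,\sigma N)\le d_{TV}(F,\sigma N)\le\frac{3}{2}\,\frac{V(F)}{\sigma^2},\qquad d_W(F,\sigma N)\le\frac32\sqrt{\frac2\pi}\;\frac{V(F)}{\sigma}.\tag{2}$$

### Earlier work

Chatterjee [2] introduced second order Poincaré inequalities for Gaussian vectors. The plan of combining Stein's method, Gaussian interpolation and the Poincaré inequality is his. Nourdin, Peccati and Reinert [7] extended his bound to $\mathbb D^{2,4}$. Both results involve the operator norm of the Hessian.

Vidotto [9, Theorem 2.1], adapting ideas of Last, Peccati and Schulte [5], obtained a bound in terms of the computable quantity $V(F)$. She assumes that $A$ is Polish and $\mu$ is non-atomic. The coefficients of $V(F)$ compare as follows.

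| | $d_{TV}$ | $d_{Kol}$ | $d_W$ |
|---|---|---|---|
| [9, Theorem 2.1] | $4/\sigma^2$ | $2/\sigma^2$ | $2\sqrt{2/\pi}\,/\sigma$ |
| Inequality (2) | $3/(2\sigma^2)$ | $3/(2\sigma^2)$ | $\frac32\sqrt{2/\pi}\,/\sigma$ |

Thus (2) contains her theorem. It also contains the version with constant $2\sqrt3/\sigma^2$ stated in the introduction of [9].

The simplest earlier proof I know is Vidotto's own. The later variants for coloured noise [1] and for Hilbert-valued functionals [10] use the same Malliavin–Stein framework. In that approach one builds the Stein kernel $\langle DF,-DL^{-1}F\rangle$, where $L$ is the Ornstein–Uhlenbeck generator, and estimates its variance.

### What is new

The contribution is the proof in Section 3. It simplifies the known argument in three ways.

1. The functional $V(F)$ enters through a single inequality, (4), valid for every coupling of two Gaussian vectors. This replaces both semigroup estimates in [9].
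2. After centring $\varphi'(F)$, we estimate one explicit inner product at a fixed correlation. No kernel is constructed or differentiated.
3. The functional $V$ is continuous on $\mathbb D^{2,4}$. Hence all the calculus can be done in $\mathbb R^n$, and no theorem of Malliavin calculus is needed.

The lemmas in Sections 2 and 4 are classical. I include their proofs so that the argument depends on no citation.

## 2. The Gaussian covariance identity

Let $X,Z$ be independent standard Gaussian vectors in $\mathbb R^n$. For $0\le r\le1$, the vector
$$Y_r=rX+\sqrt{1-r^2}\,Z$$
is also standard Gaussian. For the following identity see, for example, [4].

**Lemma 1.** *If $u,v\in C^1(\mathbb R^n)$ and their gradients grow at most polynomially, then*
$$\operatorname{Cov}(u(X),v(X))=\int_0^1E\langle\nabla u(X),\nabla v(Y_r)\rangle\,dr.\tag{3}$$
*In particular, the Poincaré inequality $\operatorname{Var}u(X)\le E|\nabla u(X)|^2$ holds.*

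*Proof.* For $r<1$ put $s=\sqrt{1-r^2}$ and $U=sX-rZ$. Then $U$ is standard Gaussian and independent of $Y_r$. Also $X=rY_r+sU$ and $\partial_rY_r=U/s$. Gaussian integration by parts in $U$ gives
$$\frac{d}{dr}E[u(X)v(Y_r)]=\frac1sE\big[u(rY_r+sU)\langle U,\nabla v(Y_r)\rangle\big]=E\langle\nabla u(X),\nabla v(Y_r)\rangle .$$
Polynomial growth justifies the differentiation and gives continuity at $r=1$. Integrating proves (3). For the last claim, take $v=u$ and apply Cauchy–Schwarz. ∎

## 3. Proof of (1)

In Steps 1 and 2, $F=f(X)$ is a smooth functional.

**Step 1: a bound for every coupling.** Let $P$ and $Q$ be standard Gaussian vectors in $\mathbb R^n$ with any joint law. We claim that
$$\|\nabla^2f(P)\,\nabla f(Q)\|_2\le V(F).\tag{4}$$
Put $K=\sum_{i,j}\partial_{ij}f(P)\,e_i\otimes e_j$ and $g=\sum_j\partial_jf(Q)\,e_j$. Then $K$ has the law of $D^2F$, and $g$ has the law of $DF$. Since the $e_i$ are orthonormal,
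$$|\nabla^2f(P)\,\nabla f(Q)|^2=\iint(K\otimes_1K)(x,y)\;g(x)g(y)\;\mu(dx)\mu(dy).$$
Take expectations and apply Cauchy–Schwarz in $L^2(\Omega)$ for each $(x,y)$. This gives (4).

**Step 2: the estimate.** Neither side of (1) changes when a linear function is subtracted from $\varphi$. So assume $E\varphi'(F)=0$. By (3),
$$\operatorname{Cov}(\varphi(F),F)=\int_0^1E[\varphi'(F)\,T_r]\,dr,\qquad T_r=\langle\nabla f(X),\nabla f(Y_r)\rangle .$$
With $Z$ held fixed, the gradient of $T_r$ in $X$ is
$$\nabla_XT_r=\nabla^2f(X)\,\nabla f(Y_r)+r\,\nabla^2f(Y_r)\,\nabla f(X).$$
Apply the Poincaré inequality in $X$, and then apply (4) to each term:
$$\big\|T_r-E[T_r\mid Z]\big\|_2\le\|\nabla_XT_r\|_2\le(1+r)\,V(F).$$
The variable $\varphi'(F)$ is centred and independent of $Z$, so it is orthogonal to $E[T_r\mid Z]$. Therefore
$$\big|E[\varphi'(F)\,T_r]\big|\le(1+r)\,V(F)\,\operatorname{sd}(\varphi'(F)).$$
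Since $\int_0^1(1+r)\,dr=\frac32$, this proves (1) for smooth functionals.

**Step 3: closure.** Let smooth functionals $F_k$ converge to $F$ in $\mathbb D^{2,4}$. Since $\varphi'$ is bounded and continuous, $\varphi(F_k)\to\varphi(F)$ and $\varphi'(F_k)\to\varphi'(F)$ in $L^2(\Omega)$. It remains to check that $V(F_k)\to V(F)$.

We have $\|K\otimes_1K'\|\le\|K\|\,\|K'\|$ and $\|g\otimes g'\|=\|g\|\,\|g'\|$. Bilinearity and Hölder's inequality therefore give
$$D^2F_k\otimes_1D^2F_k\to D^2F\otimes_1D^2F,\qquad DF_k\otimes DF_k\to DF\otimes DF$$
in $L^2(\Omega\times A^2)$. By the triangle inequality, their $L^2(\Omega)$ norms, viewed as functions of $(x,y)$, converge in $L^2(A^2)$. The inner product of these two functions is $V(F_k)^2$. Hence $V(F_k)\to V(F)<\infty$, and (1) follows. ∎

## 4. Proof of (2)

The remaining step is Stein's method on the real line [8, 3]. The total variation bound below is usually quoted with an extra factor 2. Without that factor, the Kolmogorov distance needs no separate argument.

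**Lemma 2.** *Let $F$ be square integrable. Suppose that*
$$|E[\varphi'(F)-F\varphi(F)]|\le\varepsilon\sup|\varphi'|$$
*for all $\varphi\in C^1(\mathbb R)$ with bounded derivative. Then $d_{TV}(F,N)\le\varepsilon$ and $d_W(F,N)\le\sqrt{2/\pi}\,\varepsilon$.*

*Proof.* Let $h:\mathbb R\to[0,1]$ be continuous, and put $m=Eh(N)$. The function
$$\varphi(x)=e^{x^2/2}\int_x^\infty(m-h(t))e^{-t^2/2}dt=-e^{x^2/2}\int_{-\infty}^x(m-h(t))e^{-t^2/2}dt$$
solves $\varphi'(x)-x\varphi(x)=h(x)-m$. Use the first formula for $x\ge0$ and the second for $x<0$. In either case, $x\varphi(x)$ is the integral of $m-h$ against a positive measure of mass
$$e^{x^2/2}\int_{|x|}^\infty|x|\,e^{-t^2/2}dt\le e^{x^2/2}\int_{|x|}^\infty t\,e^{-t^2/2}dt=1 .$$
So $m-1\le x\varphi(x)\le m$, which gives $h-1\le\varphi'\le h$. Thus $|\varphi'|\le1$, and $|Eh(F)-Eh(N)|\le\varepsilon$. Every Borel indicator is a limit of such functions $h$ in $L^1$ of the sum of the laws of $F$ and $N$. This proves the first bound.

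Now let $h$ be 1-Lipschitz. After mollifying, we may assume that $h''$ is continuous and bounded. Take $N$ independent of $F$, and for $0\le\theta\le\pi/2$ put
$$\varphi_\theta(x)=\sin\theta\;Eh'(x\cos\theta+N\sin\theta).$$
Integration by parts gives $\varphi_\theta'(x)=\cos\theta\,E[Nh'(x\cos\theta+N\sin\theta)]$, so $|\varphi_\theta'|\le\sqrt{2/\pi}\cos\theta$. Hence
$$\Big|\frac d{d\theta}Eh(F\cos\theta+N\sin\theta)\Big|=\big|E[\varphi_\theta'(F)-F\varphi_\theta(F)]\big|\le\varepsilon\sqrt{2/\pi}\,\cos\theta .$$
Integrating over $[0,\pi/2]$ proves the second bound. ∎

To prove (2), note that $V(F/\sigma)=V(F)/\sigma^2$. By (1), Lemma 2 applies to $F/\sigma$ with $\varepsilon=\frac32V(F)/\sigma^2$. Multiplying both random variables by $\sigma$ leaves $d_{TV}$ unchanged and multiplies $d_W$ by $\sigma$. Finally, $d_{Kol}\le d_{TV}$ by definition. The theorem is proved. ∎

## 5. Remarks

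**Comparison with the earlier proof.** The proof in [9, Section 3] takes the following as known:

- the chaos expansion, which defines the semigroup $P_t$ and the operator $L^{-1}$;
- the Malliavin–Stein theorem [6, Theorem 5.1.3], for each of the three metrics;
- the Poincaré inequality on $\mathbb D^{1,2}$;
- the product rule [7, Lemma 3.2], applied to $F$ and $L^{-1}F$, which requires $L^{-1}F\in\mathbb D^{2,4}$;
- the semigroup representations of $DL^{-1}F$ and $D^2L^{-1}F$, Mehler's formula, and the contractivity of $P_t$.

It then estimates two terms, each by a chain of Mehler's formula, Jensen, Fubini, Cauchy–Schwarz and contractivity. Here the imported results are replaced by Lemmas 1 and 2. Of the two chains, only the pointwise Cauchy–Schwarz step remains, as (4). That step is Vidotto's.

The saving has a simple explanation. For smooth $F$, the Stein kernel used in [2, 7, 9] is the average $\int_0^1E[T_r\mid X]\,dr$. Those proofs form this average and differentiate it, and must then undo the averaging in order to estimate it. Step 2 estimates first, so the only thing left to average is the number $1+r$.

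**The operator norm bound.** By Hölder's inequality, (4) also holds with $V(F)$ replaced by
$$(E\|D^2F\|_{op}^4)^{1/4}\,(E\|DF\|^4)^{1/4}.$$
This quantity is continuous on $\mathbb D^{2,4}$, so (1) and (2) hold with the same replacement. The same argument therefore proves [7, Theorem 1.1]. In that setting the factor $\frac32$ already underlies the constant $3/\sigma^2$ in [6, Theorem 5.3.3].

**The constant in (1) is optimal.** Let $X=G(e)$ with $\|e\|=1$, and let $F=X+\delta(X^2-1)$ with $\delta>0$. By truncating $\varphi'$ and using dominated convergence, we may take $\varphi(t)=t^2/2$ in (1). The left side is then $\frac12EF^3=3\delta+4\delta^3$. On the right side,
$$V(F)=2\delta\,\big(E(1+2\delta X)^4\big)^{1/4},\qquad\operatorname{sd}(\varphi'(F))=\sqrt{1+2\delta^2}.$$
Letting $\delta\to0$ shows that $\frac32$ cannot be lowered. I do not claim that the constants in (2) are optimal.
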